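\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\dg}{\mathrm{d}}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{claimproof}{\par\noindent\ignorespaces}{\hfill$\diamondsuit$\par\medskip}
\numberwithin{equation}{section}

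\begin{document}

\title[Commutativity and spectrum preservers on SMAs]{A complete description of continuous commutativity and spectrum preservers on structural matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a structural matrix algebra (SMA) in the algebra $M_n$ of complex $n\times n$ matrices. Gogi\'c and Toma\v{s}evi\'c proved that all injective continuous commutativity and spectrum preservers $\A\to M_n$ are Jordan embeddings exactly when every edge of the graph of $\A$ lies in a triangle. We drop both the injectivity and the condition on the graph, and find all continuous commutativity and spectrum preservers $\A\to M_n$. Up to similarity, each is a Jordan homomorphism onto a second SMA, followed by an explicit modification of the entries on those edges of the second algebra that lie in no triangle.

The proof rests on a Gleason-type theorem, which is not confined to SMAs. For an arbitrary finite-dimensional unital algebra $\A$ and an arbitrary $m$, we determine when all continuous maps $\A\to M_m$ that preserve commutativity and preserve (or shrink) spectrum are Jordan homomorphisms. We also show that, up to Jordan isomorphism, the algebras found by Gogi\'c and Toma\v{s}evi\'c are the only finite-dimensional unital algebras for which their theorem on injective maps holds.
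\end{abstract}

\maketitle

\section{Introduction}

A linear map $\phi$ between complex algebras is a \emph{Jordan homomorphism} if $\phi(a^2)=\phi(a)^2$ for all $a$, and a \emph{Jordan embedding} if it is also injective. Homomorphisms and antihomomorphisms have this property, and for many algebras there are essentially no other examples \cite{Herstein,JR}. For instance, the nonzero Jordan endomorphisms of $M_n$, the algebra of complex $n\times n$ matrices, are the maps
\begin{equation}\label{eq:inner}
X\mapsto TXT^{-1}\qquad\text{and}\qquad X\mapsto TX^tT^{-1}
\end{equation}
with $T$ invertible.

These maps can be recognized by properties that do not involve linearity. A map $\phi$ \emph{preserves commutativity} if it takes commuting pairs to commuting pairs. It \emph{preserves spectrum} if $\spc\phi(X)=\spc X$ for all $X$, and it \emph{shrinks spectrum} if $\spc\phi(X)\subseteq\spc X$ for all $X$. A map that preserves both commutativity and spectrum is called a \emph{CS preserver}. Building on his work with Petek \cite{PS}, \v{S}emrl proved the following.

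\begin{theorem}[{\cite[Theorem 1.1]{Semrl}}]\label{thm:semrl}
For $n\ge3$, every continuous CS preserver $M_n\to M_n$ has one of the forms \eqref{eq:inner}.
\end{theorem}

Petek \cite{Petek} described the continuous CS preservers $\T_n\to\T_n$ of the upper-triangular algebra. They need not be linear, although the injective ones are when $n\geq 3$. Gogi\'c, Petek and Toma\v{s}evi\'c \cite{GPT} extended the injective statement to maps from block upper-triangular algebras into $M_n$. All of these domains are \emph{structural matrix algebras} (SMAs) \cite{vanWyk}, that is, algebras
\[
\A_\rho=\spn\{E_{ij}:(i,j)\in\rho\}\subseteq M_n
\]
given by a reflexive and transitive relation (a \emph{quasi-order}) $\rho$ on $\{1,\dots,n\}$. Equivalently, they are the subalgebras of $M_n$ that contain the diagonal matrices. The \emph{graph} of $\rho$ has an edge $\{i,j\}$ whenever $i\ne j$ and $(i,j)\in\rho$. In this language, the result from which we start reads as follows.

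\begin{theorem}[{Gogi\'c and Toma\v{s}evi\'c \cite[Theorem 3.7]{GT}}]\label{thm:GT}
All injective continuous CS preservers $\A_\rho\to M_n$ are Jordan embeddings if and only if every edge of the graph of $\rho$ lies in a triangle.
\end{theorem}

Later work has gone in other directions. Chirvasitu, Gogi\'c and Toma\v{s}evi\'c showed that spectrum shrinking is enough in Theorem \ref{thm:semrl}, and treated several subsets of $M_n$ \cite{CGT1,CGT2}. Chirvasitu considered matrices with constrained spectra \cite{Ch1,Ch2}. For continuous spectrum-shrinking maps between finite-dimensional algebras, with no assumption on commutativity, existence and the possible characteristic polynomials were determined in \cite{GT3,Gogic}. To our knowledge, the preservers on a general SMA have not been described when the triangle condition fails or when injectivity is dropped.

\smallskip

Our main result, Theorem \ref{thm:main}, gives this description with no hypothesis on $\rho$ and no injectivity. The continuous CS preservers $\A_\rho\to M_n$ are exactly the maps
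\[
X\mapsto T\,\Theta(J(X))\,T^{-1}.
\]
Here $T$ is invertible, $J$ is a Jordan homomorphism onto an SMA $\A_\tau$ that fixes the diagonal matrices, and $\Theta$ is a \emph{twist}: a map that alters a matrix only along the edges of $\tau$ lying in no triangle. Both $J$ and $\Theta$ are described explicitly.

We then allow the domain to be any finite-dimensional unital algebra $\A$ and the codomain to be any $M_m$. Theorem \ref{thm:injective} shows that the conclusion of Theorem \ref{thm:GT} holds, non-vacuously, only if $\A$ is Jordan isomorphic to an SMA in $M_m$ satisfying the triangle condition. Theorem \ref{thm:general} gives the exact criterion for all continuous CS preservers $\A\to M_m$ to be Jordan homomorphisms, and also the criterion for spectrum-shrinking maps.

The method differs from that of \cite{Semrl,GPT,GT}, and Theorems \ref{thm:semrl} and \ref{thm:GT} are not used. A preserver is additive on orthogonal idempotents, so one may ask for an analogue of Gleason's theorem \cite{Gleason}. Such theorems are known for projections in von Neumann algebras \cite{BW}, and additive functions of non-selfadjoint idempotents were studied by Mushtari and Matveichuk \cite{MM}. The idea of obtaining Jordan homomorphisms in this way appears in \cite{BW2}. We prove a version for algebras that need not be semisimple. For SMAs it confines all nonlinearity to the quotients isomorphic to $\T_2$ or $M_2$.

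\smallskip

Section \ref{sec:prelim} fixes the notation and introduces the two kinds of maps that occur in the classification. Section \ref{sec:main} contains the Gleason-type results and the three theorems. Section \ref{sec:examples} gives examples and indicates what is left open.

\section{Notation and Preliminaries}\label{sec:prelim}

All algebras are complex, associative, unital and finite-dimensional. Modules and representations are unital. Where possible we follow the notation of \cite{GT}.
\begin{itemize}
\item We write $[1,n]=\{1,\dots,n\}$. The algebra of diagonal matrices is $\D_n$, the matrix units are $E_{ij}$, and the standard basis vectors of $\C^n$ are $e_i$.
\item The characteristic polynomial of a matrix $X$ is $k_X$, and its diagonal part is $X^\dg$.
\item The group of invertible elements of an algebra $\A$ is $\A^\times$.
\item A map $F$ is \emph{homogeneous} if $F(\lambda X)=\lambda F(X)$ for all $\lambda\in\C$.
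\item For a quasi-order $\rho$ we put $\rho^\times=\{(i,j)\in\rho:i\ne j\}$, $\rho(i)=\{k:(i,k)\in\rho\}$ and $\rho^{-1}(j)=\{k:(k,j)\in\rho\}$.
\item For $e=\{r,s\}$ we put $I_e=E_{rr}+E_{ss}$, $X_e=I_eXI_e$ and $\A_e=I_e\A I_e$. We identify $M_e=I_eM_nI_e$ with $M_2$.
\end{itemize}

Let $(r,s)\in\rho^\times$ and $e=\{r,s\}$. We call the edge $e$ \emph{isolated} if it meets no other edge, and \emph{free} if it lies in no triangle. We call it \emph{short} if $\rho(r)\cap\rho^{-1}(s)=e$, and \emph{long} otherwise. Isolated edges are free, and free edges are short. Transitivity gives the following facts.
\begin{enumerate}[(E1)]
\item If $e$ is short, then $X\mapsto X_e$ is multiplicative on $\A_\rho$.
\item If $e$ is free but not isolated, then $\rho^{-1}(r)=\{r\}$ and $\rho(s)=\{s\}$. In particular, $(s,r)\notin\rho$.
\item If $e$ is not free, there are distinct $i,j,k$ with $(i,j),(j,k)\in\rho$ such that $(r,s)$ is one of the pairs $(i,j)$, $(j,k)$, $(i,k)$.
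\end{enumerate}

Recall from \cite{JR} that a Jordan homomorphism preserves powers, orthogonality of idempotents, and the expressions $aba$ and $abc+cba$. Hence it also preserves $[[a,b],c]$ and $[a,b]^2$.

\begin{lemma}\label{le:jordan}
Let $J:\A\to\B$ be a Jordan homomorphism.
\begin{enumerate}[(a)]
\item If $J(\A)$ contains orthogonal idempotents $q_1,\dots,q_n$ with sum $1$ and $q_i\B q_i=\C q_i$, then $J$ preserves commutativity.
\item If $\B=M_n$ and $J(p_i)=E_{ii}$ for some orthogonal idempotents $p_1,\dots,p_n$ with sum $1$, then $J(\A)$ is an SMA.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $[a,b]=0$, then $c=[J(a),J(b)]$ commutes with $J(\A)$ and satisfies $c^2=0$. The first property puts $c$ in the span of the $q_i$, and the second then gives $c=0$.

(b) We have $J(p_i\A p_i)=\C E_{ii}$. If $i\ne j$ and $x\in p_i\A p_j$, then $x=p_ixp_j+p_jxp_i$, so $J(x)=aE_{ij}+bE_{ji}$ for some scalars $a,b$. Since $x^2=0$, we have $ab=0$. Thus $J(\A)$ is spanned by matrix units. If it contains $E_{ij}$ and $E_{jk}$, with $i,j,k$ distinct, then it contains $E_{ij}E_{jk}+E_{jk}E_{ij}=E_{ik}$.
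\end{proof}

We call a Jordan homomorphism $J:\A_\rho\to M_n$ \emph{normalized} if it fixes $\D_n$ pointwise. The proof above shows that its range is an SMA and that
\begin{equation}\label{eq:shape}
J(E_{ii})=E_{ii},\qquad J(E_{ij})=a_{ij}E_{ij}+b_{ij}E_{ji}\quad\text{for }(i,j)\in\rho^\times
\end{equation}
for suitable scalars. Equivalently, $J(X)^\dg=X^\dg$ and each off-diagonal entry $\beta_{ij}(X):=J(X)_{ij}$ is a linear form in $X_{ij}$ and $X_{ji}$. The next lemma is a variant, for maps that need not be injective, of the description of Jordan embeddings in \cite{GT1}.

\begin{lemma}\label{le:normalized}
A linear map $J$ of the form \eqref{eq:shape} is a Jordan homomorphism if and only if, for all $X\in\A_\rho$ and all distinct indices $i,j$ (respectively $i,j,k$),
\begin{align}
\beta_{ij}(X)\beta_{ji}(X)&=X_{ij}X_{ji},\label{eq:J1}\\
\beta_{ij}(X)\beta_{jk}(X)&=\beta_{ik}(X_{ij}X_{jk}E_{ik}+X_{kj}X_{ji}E_{ki}).\label{eq:J2}
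\end{align}
In terms of the coefficients, with all pairs taken from $\rho^\times$, these conditions say that
\[
\begin{gathered}
a_{ij}a_{jk}=a_{ik}\ \text{ and }\ b_{ij}b_{jk}=b_{ik}\quad(i\ne k),\qquad a_{ij}a_{ji}+b_{ij}b_{ji}=1,\\
a_{ij}b_{kl}=0\quad\text{whenever }i=k\text{ or }j=l.
\end{gathered}
\]
Every normalized Jordan homomorphism is a continuous CS preserver.
\end{lemma}

\begin{proof}
The $(i,i)$ entry of $J(X)^2-J(X^2)$ is the sum over $j\neq i$ of the differences between the two sides of \eqref{eq:J1}. For $i\ne k$, its $(i,k)$ entry is the corresponding sum for \eqref{eq:J2} over $j\ne i,k$. In each sum, the terms are quadratic forms in disjoint sets of variables, so the sum vanishes identically only if every term does. Expanding gives the conditions on the coefficients.

A normalized $J$ preserves commutativity by Lemma \ref{le:jordan}(a). It preserves traces and powers, and hence characteristic polynomials.
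\end{proof}

A \emph{twist} of an SMA $\A_\tau\subseteq M_n$ is a map $\Theta:\A_\tau\to M_n$ that makes the following replacements in a matrix $X$ and leaves its other entries unchanged.
\begin{enumerate}[(T1)]
\item For each free edge $\{r,s\}$ that is not isolated, where $(r,s)\in\tau$, the entry $X_{rs}$ is replaced by $f_{rs}(X_{rr}-X_{ss},X_{rs})$. Here $f_{rs}:\C^2\to\C$ is any continuous homogeneous function with $f_{rs}(1,0)=0$.
\item For each isolated edge $e$, the block $X_e=\mu I_e+Y$, where $\tr Y=0$, is replaced by $\mu I_e+\psi_e(Y)$. Here $\psi_e$ is any continuous homogeneous map from the traceless part of $(\A_\tau)_e$ to the traceless part of $M_e$ that fixes diagonal matrices and preserves $2\times2$ determinants.
\end{enumerate}
Particular maps of these two kinds serve as counterexamples in \cite[Example 7]{PS} and in the proof of \cite[Theorem 3.7]{GT}; see also \cite{Petek}. The next proof follows the computation in \cite{GT}.

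\begin{lemma}\label{le:twist}
Every twist is a continuous CS preserver. If $\tau$ has a free edge, then $\A_\tau$ has an injective nonlinear twist.
\end{lemma}

\begin{proof}
We perform the replacements (T1) one at a time. Each of them maps $\A_\tau$ into itself. By (E2), column $r$ and row $s$ of a matrix in $\A_\tau$ vanish off the diagonal. So $X_{rs}$ does not occur in $k_X$, and $X_{rs},Y_{rs}$ occur in $[X,Y]$ only in the $(r,s)$ entry. As the edge is short, that entry is $uv'-u'v$, where
\[
(u,v)=(X_{rr}-X_{ss},X_{rs}),\qquad (u',v')=(Y_{rr}-Y_{ss},Y_{rs}).
\]
If these two vectors are linearly dependent, then by homogeneity so are $(u,f_{rs}(u,v))$ and $(u',f_{rs}(u',v'))$. Thus (T1) preserves commutativity and spectrum.

An isolated edge $e$ splits off as a diagonal block, and (T2) preserves the trace and the determinant of this block. It preserves commutativity because two $2\times2$ matrices commute exactly when their traceless parts are linearly dependent.

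Finally, suppose that $(r,s)\in\tau^\times$ and that $\{r,s\}$ is free. Multiply $X_{rs}$ by $\omega$ and $X_{sr}$ by $\overline\omega$, where
\[
\omega=\exp\frac{\mathrm{i}\,|X_{rs}|}{|X_{rr}-X_{ss}|+|X_{rs}|+|X_{sr}|},
\]
with $\omega=1$ if the denominator is zero. This defines a twist $\Theta$. It is injective, since $\omega$ can be recovered from $\Theta(X)$. Also $\Theta(E_{rr}+E_{rs})\ne\Theta(E_{rr})+\Theta(E_{rs})$.
\end{proof}

We end this section with standard facts about an arbitrary algebra $\A$; see \cite[Chapter 3]{DK}. Let $\pi_1,\dots,\pi_t$ be its irreducible representations, up to equivalence. We call $n=\sum_s\dim\pi_s$ the \emph{rank} of $\A$. A \emph{frame} is a sequence of mutually orthogonal primitive idempotents with sum $1$.
\begin{itemize}
\item Every frame has $n$ terms. Any two frames are conjugate after reordering, and every orthogonal family of idempotents can be refined and completed to a frame.
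\item A primitive idempotent $p$ satisfies $\pi_s(p)\ne0$ for exactly one $s$, its \emph{type}, and then $\pi_s(p)$ has rank one. Two terms of a frame that have the same type are interchanged by an inner automorphism that fixes the other terms.
\item Given a frame $(p_1,\dots,p_n)$, put $\A_{ij}=p_i\A p_j$ and $\Z=\sum_i\A_{ii}$. The algebras $\A_{ii}$ are local. So each $X\in\Z$ is the sum of $\sum_i\lambda_i(X)p_i$ and a nilpotent element of $\Z$, where the $\lambda_i$ are characters of $\Z$. The spectrum of $X$ consists of the numbers $\lambda_i(X)$.
\item An element is \emph{regular} if its spectrum has $n$ points. Its spectral idempotents then form a frame. The regular elements are those at which the discriminant of $\prod_sk_{\pi_s(X)}$, a nonzero polynomial on $\A$, does not vanish. In particular, they are dense.
\item The group $\A^\times$ is connected.
\end{itemize}
An SMA in $M_n$ has rank $n$ and contains the frame $(E_{11},\dots,E_{nn})$. Hence each of its frames consists of rank-one idempotents and satisfies $\Z=\spn\{p_1,\dots,p_n\}$.

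\section{Main results}\label{sec:main}

Let $\A$ be an algebra of rank $n$ and let $V$ be a finite-dimensional complex vector space. We call a continuous map $F:\A\to V$ \emph{frame-linear} if, for every frame,
\[
F(X)=\sum_{i=1}^n\lambda_i(X)F(p_i)\qquad\text{for all }X\in\Z.
\]
Such a map is linear on the span of any orthogonal family of idempotents. It is also homogeneous, since regular elements are dense.

Part (a) of the first lemma is known \cite{GT3,Gogic}, and part (b) adapts \cite[Lemma 2.1]{Semrl}. We include the short proofs.

\begin{lemma}\label{le:shrink}
Let $\phi:\A\to M_m$ be a continuous spectrum-shrinking map.
\begin{enumerate}[(a)]
\item There are integers $\ell_s\ge0$ such that $k_{\phi(X)}=\prod_s k_{\pi_s(X)}^{\ell_s}$ for all $X$. In particular, $\phi$ preserves spectrum if and only if all $\ell_s\ge1$.
\item Suppose that $\phi$ preserves commutativity and that all $\ell_s\le1$. Then $\phi$ is frame-linear and $\phi(X^2)=\phi(X)^2$ for all $X$. Moreover, $\phi$ takes a frame to orthogonal idempotents with sum $I$, and a term of type $s$ goes to an idempotent of rank $\ell_s$.
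\end{enumerate}
\end{lemma}

\begin{proof}
Fix a frame and let $\Z'$ be the set of regular elements of $\Z$. It is the complement of finitely many complex hyperplanes, so it is connected and dense in $\Z$.

(a) The multiplicity $m_i$ of $\lambda_i(X)$ as an eigenvalue of $\phi(gXg^{-1})$ is locally constant in $(g,X)\in\A^\times\times\Z'$, and hence constant. Taking for $g$ an element that interchanges two terms of the frame, we see that $m_i$ depends only on the type $s$ of $p_i$. Call it $\ell_s$. The formula follows for regular elements, and then for all elements by continuity.

(b) Put $X_0=\sum_i i\,p_i$. The matrix $\phi(X_0)$ has simple eigenvalues. Let $q_i$ be its spectral idempotent at $i$, with $q_i=0$ if $m_i=0$. Each $X\in\Z$ commutes with $X_0$, so $\phi(X)=\sum_{m_i=1}\mu_i(X)q_i$, where $\mu_i$ is continuous and $\mu_i(X)\in\spc X$. Since $\Z'$ is connected and $\mu_i(X_0)=i$, we have $\mu_i=\lambda_i$ on $\Z'$, and hence on $\Z$. Thus $\phi(p_i)=q_i$ and $\phi$ is frame-linear. The identity $\phi(X^2)=\phi(X)^2$ follows for regular $X$, and so for all $X$.
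\end{proof}

\begin{lemma}\label{le:exchange}
Let $F:\A\to V$ be frame-linear.
\begin{enumerate}[(a)]
\item If $p,q$ are orthogonal idempotents and $z\in p\A q$, then
\[
F(p+z)-F(p)=F(q)-F(q-z).
\]
\item Suppose that a frame and indices $i\ne j$ satisfy
\begin{equation}\label{eq:long}
\A_{ij}=\sum_{k\ne i,j}\A_{ik}\A_{kj}.
\end{equation}
Then $F(p_i+z)=F(p_i)+F(z)$ for all $z\in\A_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The elements $p+z$ and $q-z$ are orthogonal idempotents with sum $p+q$.

(b) For $z\in\A_{ij}$ put $a(z)=F(p_i+z)-F(p_i)$. Let $k\ne i,j$, $x\in\A_{ik}$ and $y\in\A_{kj}$. Each of the four pairs
\[
(p_i,\,p_j),\qquad(p_i+x,\,p_j),\qquad(p_i,\,p_j-y),\qquad(p_i+x+xy,\,p_j-y)
\]
is a pair $(p,q)$ of orthogonal idempotents with $\A_{ij}\subseteq p\A q$. Applying (a) to the first two pairs, and then to the last two, gives
\[
F(p_i+x+z)-F(p_i+x)=a(z),\qquad F(p_i+x+xy+z)-F(p_i+x+xy)=a(z)
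\]
for all $z\in\A_{ij}$. By the first identity, the left side of the second equals $a(xy+z)-a(xy)$. So $a(xy+z)=a(xy)+a(z)$, and \eqref{eq:long} shows that $a$ is additive. For $l\in\N$, homogeneity of $F$ now gives
\[
a(z)=\tfrac1l\,a(lz)=F\bigl(\tfrac1l p_i+z\bigr)-\tfrac1lF(p_i).
\]
The right side tends to $F(z)$ as $l\to\infty$.
\end{proof}

The next two propositions are our Gleason-type results.

\begin{proposition}\label{prop:linear}
Let $F:\A\to V$ be frame-linear. Suppose that $\zeta\mapsto F(p_i+\zeta z)$ is complex affine for every frame, all $i\ne j$ and all $z\in\A_{ij}$. Then $F$ is linear. In particular, every frame-linear map on $M_c$, $c\ge3$, is linear.
\end{proposition}

\begin{proof}
Fix a frame, and define $H_l(g)=F(gp_lg^{-1})$ for $g\in\A^\times$ and $l\in[1,n]$. We first show that $H_l$ is holomorphic.

Let $z\in\A_{ij}$. If $i=j$, then $\exp(\zeta z)$ commutes with $p_l$. If $i\ne j$, then $\exp(\zeta z)p_l\exp(-\zeta z)$ equals $p_i-\zeta z$ for $l=i$, equals $p_j+\zeta z$ for $l=j$, and equals $p_l$ otherwise. Apply the hypothesis and Lemma \ref{le:exchange}(a) to the frame $(gp_kg^{-1})_k$. In all cases we find that
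\begin{equation}\label{eq:affine}
\zeta\mapsto H_l(g\exp(\zeta z))\quad\text{is complex affine for every }g\in\A^\times.
\end{equation}
Consider the convolutions $g\mapsto\int\eta(h)H_l(hg)\,dh$, where $dh$ is a Haar measure on $\A^\times$ and $\eta$ runs through a smooth compactly supported approximate identity. They are smooth, they inherit \eqref{eq:affine}, and they converge to $H_l$ locally uniformly. The spaces $\A_{ij}$ span $\A$, so \eqref{eq:affine} forces the differential of each convolution to be complex linear at every point. Hence the convolutions are holomorphic, and so is $H_l$.

Now let $X_0$ be regular, and use the frame $(p_l)$ of its spectral idempotents. Near $X_0$, the spectral values $\lambda_l(X)$ and the spectral idempotents $p_l(X)$ are holomorphic. The element $g(X)=\sum_lp_l(X)p_l$ is invertible there, and $g(X)p_lg(X)^{-1}=p_l(X)$. Therefore
\[
F(X)=\sum_l\lambda_l(X)H_l(g(X))
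\]
is holomorphic near $X_0$. Thus $F$ is continuous on $\A$ and holomorphic off the zero set of a nonzero polynomial. By Riemann's extension theorem it is entire, and an entire homogeneous map is linear.

In $M_c$ with $c\ge3$, condition \eqref{eq:long} always holds, so Lemma \ref{le:exchange}(b) gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:gleason}
Let $\A=\A_\rho$ be an SMA and let $F:\A\to V$ be frame-linear. Then, for all $X\in\A$,
\begin{equation}\label{eq:gleason}
F(X)=F(X^\dg)+\sum_{\substack{(i,j)\in\rho^\times\\ \{i,j\}\ \mathrm{long}}}X_{ij}F(E_{ij})+\sum_{e\ \mathrm{short}}\bigl(F(X_e)-F(X_e^\dg)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $G(X)$ be the left side minus the right side. Linear maps on an SMA are frame-linear, and by (E1) so is $X\mapsto F(X_e)$ for short $e$. Hence $G$ is frame-linear, and it suffices to show that $G$ vanishes on rank-one idempotents.

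By construction, $G$ vanishes on all matrix units of $\A$, on $\D_n$, and on $\A_e$ for short $e$. For long edges we can use Lemma \ref{le:exchange}. Altogether,
\begin{equation}\label{eq:elementary}
G(E_{ii}+xE_{ij})=G(E_{jj}+xE_{ij})=0\qquad\text{for all }(i,j)\in\rho^\times,\ x\in\C.
\end{equation}

Let $P=uv^t\in\A$ with $v^tu=1$. Suppose that $u_i\ne0=v_i$, and let $z=u_ie_iv^t$ be the $i$th row of $P$. Then $P-z$ is a rank-one idempotent of $\A$ orthogonal to $E_{ii}$, and $z\in E_{ii}\A(P-z)$. Lemma \ref{le:exchange}(a) gives
\begin{equation}\label{eq:row}
G(P)=G(P-z)-G(E_{ii}-z).
\end{equation}
Similarly, if $v_j\ne0=u_j$ and $w=v_jue_j^t$ is the $j$th column of $P$, then
\begin{equation}\label{eq:col}
G(P)=G(P-w)-G(E_{jj}-w).
\end{equation}
If $P$ is supported in a single row, the last term of \eqref{eq:col} vanishes by \eqref{eq:elementary}. Deleting the off-diagonal entries one by one gives $G(P)=0$. In the same way, \eqref{eq:row} gives $G(P)=0$ if $P$ is supported in a single column.

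It follows that the last terms of \eqref{eq:row} and \eqref{eq:col} vanish for every $P$. So we may delete rows and columns until $\supp u=\supp v$. Then $P$ is supported in $K\times K$ for an equivalence class $K$ of the relation $\rho\cap\rho^{-1}$. If $|K|=1$, then $P$ is diagonal. If $|K|=2$, then $K$ is a short edge. If $|K|\ge3$, the restriction of $G$ to the corresponding copy of $M_{|K|}$ is linear by Proposition \ref{prop:linear}, and it vanishes on the matrix units. In each case $G(P)=0$.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{thm:main}
Let $\A_\rho\subseteq M_n$ be any SMA. For a map $\phi:\A_\rho\to M_n$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\phi$ is continuous and preserves commutativity and spectrum.
\item There are $T\in M_n^\times$, a normalized Jordan homomorphism $J$ of $\A_\rho$ onto an SMA $\A_\tau\subseteq M_n$, and a twist $\Theta$ of $\A_\tau$ such that
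\[
\phi(X)=T\,\Theta(J(X))\,T^{-1}\qquad\text{for all }X\in\A_\rho.
\]
\end{enumerate}
Such a map is injective if and only if $J$, all the maps $\psi_e$, and all the functions $f_{rs}(u,\cdot)$ with $u\in\C$ are injective.
\end{theorem}

\begin{proof}
\fbox{$(ii)\implies(i)$} This follows from Lemmas \ref{le:normalized} and \ref{le:twist}. Since $J$ is onto $\A_\tau$, the map $\phi$ is injective exactly when $J$ and $\Theta$ are. The last assertion then follows from (T1) and (T2).

\smallskip

\noindent\fbox{$(i)\implies(ii)$} Write $\A=\A_\rho$. In Lemma \ref{le:shrink} we have $\ell_s\ge1$ and $\sum_s\ell_s\dim\pi_s=n$, so all $\ell_s=1$. Thus $\phi$ is frame-linear, preserves squares, and takes frames to frames of $M_n$. After a similarity, we may assume that $\phi$ fixes $\D_n$ pointwise.

\begin{claim}\label{cl:corner}
For every edge $e$ of $\rho$, the map $\phi$ takes $\A_e$ into $M_e$ and preserves $2\times2$ characteristic polynomials there. Moreover, $\phi(Y+\mu I_e)=\phi(Y)+\mu I_e$ for all $Y\in\A_e$ and $\mu\in\C$.
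\end{claim}
\begin{claimproof}
By continuity, it suffices to consider $Y=\lambda_1P_1+\lambda_2P_2$, where $P_1,P_2\in\A_e$ are orthogonal rank-one idempotents with sum $I_e$. Then $\phi(P_1),\phi(P_2)$ are orthogonal rank-one idempotents with sum $\phi(I_e)=I_e$, and $\phi$ is linear on the span of $P_1$ and $P_2$.
\end{claimproof}

If $e=\{i,j\}$ is long, then \eqref{eq:gleason} applied to $X_e$ gives $\phi(X_e)=X_e^\dg+X_{ij}\phi(E_{ij})+X_{ji}\phi(E_{ji})$, where a term is omitted if its matrix unit is not in $\A$. So \eqref{eq:gleason} can be rewritten as a sum over all edges of $\rho$:
\begin{equation}\label{eq:sum}
\phi(X)=X^\dg+\sum_e\bigl(\phi(X_e)-X_e^\dg\bigr).
\end{equation}
For $i\ne j$ put $\alpha_{ij}(X)=\phi(X)_{ij}$. By \eqref{eq:sum} and Claim \ref{cl:corner}, $\alpha_{ij}$ is a continuous homogeneous function of the triple
\[
(X_{ii}-X_{jj},\,X_{ij},\,X_{ji}),
\]
and it vanishes when $X_{ij}=X_{ji}=0$. We say that $\alpha_{ij}$ is \emph{linear} if it is a linear form in $X_{ij}$ and $X_{ji}$. This is the case whenever $\{i,j\}$ is a long edge of $\rho$.

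\begin{claim}\label{cl:product}
For all distinct $i,j,k$ and all $X\in\A$,
\begin{equation}\label{eq:product}
\alpha_{ij}(X)\alpha_{jk}(X)=\alpha_{ik}(X_{ij}X_{jk}E_{ik}+X_{kj}X_{ji}E_{ki}).
\end{equation}
\end{claim}
\begin{claimproof}
Neither side involves an off-diagonal entry other than $X_{ij},X_{ji},X_{jk},X_{kj}$, so we may assume that all the others vanish. Then $\phi(X)_{il}=0$ for $l\notin\{i,j\}$, and the left side is the $(i,k)$ entry of $\phi(X)^2=\phi(X^2)$. It therefore equals $\alpha_{ik}(X^2)$. Now $(X^2)_{ik}=X_{ij}X_{jk}$ and $(X^2)_{ki}=X_{kj}X_{ji}$. If both numbers are zero, then $\alpha_{ik}(X^2)$ and the right side of \eqref{eq:product} both vanish. Otherwise $\{i,k\}$ is a long edge of $\rho$, so $\alpha_{ik}$ is linear, and again the two agree.
\end{claimproof}

Let $\sigma$ consist of the pairs $(i,i)$ together with the pairs $(i,j)$, $i\ne j$, for which $\alpha_{ij}$ is not identically zero.

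\begin{claim}\label{cl:sigma}
The relation $\sigma$ is a quasi-order. The function $\alpha_{ij}$ is linear unless $\{i,j\}$ is both a short edge of $\rho$ and a free edge of $\sigma$.
\end{claim}
\begin{claimproof}
Suppose that $(i,j),(j,k)\in\sigma$ with $i,j,k$ distinct. The triples on which $\alpha_{ij}$ and $\alpha_{jk}$ depend can be prescribed independently, so the left side of \eqref{eq:product} is not identically zero. Hence $(i,k)\in\sigma$, and $\sigma$ is transitive. It also follows that $\{i,k\}$ is a long edge of $\rho$, so $\alpha_{ik}$ is linear. The right side of \eqref{eq:product} is then bilinear in $(X_{ij},X_{ji})$ and $(X_{jk},X_{kj})$. Fixing the second triple at a point where $\alpha_{jk}\ne0$ shows that $\alpha_{ij}$ is linear. By symmetry, so is $\alpha_{jk}$.

By (E3), $\alpha_{rs}$ is therefore linear whenever $\{r,s\}$ lies in a triangle of $\sigma$. It is also linear if it is zero or if $\{r,s\}$ is a long edge of $\rho$. Since every edge of $\sigma$ is an edge of $\rho$, this proves the claim.
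\end{claimproof}

Call an edge \emph{exceptional} if it is short in $\rho$ and free in $\sigma$. For the rest of the proof, ``isolated'' refers to $\sigma$.

\begin{claim}\label{cl:diagonal}
Let $e=\{i,j\}$ be an edge of $\rho$ that is not an isolated exceptional edge. Then $\alpha_{ij}(X)\alpha_{ji}(X)=X_{ij}X_{ji}$ and $\phi(X_e)^\dg=X_e^\dg$ for all $X\in\A$.
\end{claim}
\begin{claimproof}
If $e$ is not exceptional, then $\alpha_{ij}$ and $\alpha_{ji}$ are linear. If $e$ is exceptional, then one of them is zero by (E2). In both cases $q=X_{ij}X_{ji}-\alpha_{ij}(X)\alpha_{ji}(X)$ depends only on $X_{ij}$ and $X_{ji}$.

By Claim \ref{cl:corner}, we may assume that $X\in\A_e$ is traceless. Put $y=X_{ii}$ and $d=\phi(X)_{ii}$. Comparing $2\times2$ determinants gives $d^2=y^2+q$. With the off-diagonal entries fixed, $d$ is a continuous function of $y\in\C$. A polynomial with a simple zero has no continuous square root on $\C$, so $q=0$. Thus $d=\pm y$. The sign is constant on the connected set where $y\ne0$, and it is positive on diagonal matrices. Hence $d=y$.
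\end{claimproof}

We now define a linear map $J$ of the form \eqref{eq:shape} by specifying its off-diagonal entries $\beta_{ij}$.
\begin{itemize}
\item If $\{i,j\}$ is not an exceptional edge, put $\beta_{ij}=\alpha_{ij}$.
\item If $\{i,j\}$ is exceptional and isolated, put $\beta_{ij}(X)=X_{ij}$ and $\beta_{ji}(X)=X_{ji}$.
\item If $\{r,s\}$ is exceptional but not isolated, with $(r,s)\in\sigma$, put $\beta_{rs}(X)=X_{rs}+X_{sr}$ and $\beta_{sr}=0$.
\end{itemize}
In the last case $\alpha_{sr}=0$. So Claim \ref{cl:diagonal} shows that exactly one of the entries $X_{rs}$, $X_{sr}$ vanishes identically on $\A$, and $\beta_{rs}(X)$ is the other one.

\begin{claim}\label{cl:J}
The map $J$ is a normalized Jordan homomorphism. Its range is an SMA $\A_\tau$, where $\tau$ has the same graph as $\sigma$ and agrees with $\sigma$ outside the isolated edges.
\end{claim}
\begin{claimproof}
By construction, the pairs $(i,j)$ with $\beta_{ij}\ne0$ determine the same graph as $\sigma$. Outside the isolated edges, $\beta_{ij}\ne0$ if and only if $\alpha_{ij}\ne0$. By Lemmas \ref{le:jordan}(b) and \ref{le:normalized}, it remains to verify \eqref{eq:J1} and \eqref{eq:J2}. The first follows from Claim \ref{cl:diagonal} and the definition of $J$.

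For the second, we compare with \eqref{eq:product}. The right sides agree, because their common argument is zero unless $\{i,k\}$ is long in $\rho$, and then $\beta_{ik}=\alpha_{ik}$. The left sides clearly agree if neither $\{i,j\}$ nor $\{j,k\}$ is exceptional. If one of them is exceptional, both left sides vanish. Indeed, otherwise $\{i,j\}$ and $\{j,k\}$ would be adjacent edges of $\sigma$, hence not isolated, and we would have $(i,j),(j,k)\in\sigma$. Both edges would then lie in a triangle of $\sigma$, which is impossible.
\end{claimproof}

By \eqref{eq:sum} and Claim \ref{cl:diagonal}, the matrices $\phi(X)$ and $J(X)$ differ only in the following places.
\begin{itemize}
\item On an isolated exceptional edge $e$, the block $J(X)_e=X_e$ is replaced by $\phi(X_e)$. By Claim \ref{cl:corner}, this replacement is of type (T2).
\item On any other exceptional edge $\{r,s\}$, with $(r,s)\in\tau$, the entry $J(X)_{rs}$ is replaced by $\alpha_{rs}(X)$. This is a continuous homogeneous function of $J(X)_{rr}-J(X)_{ss}$ and $J(X)_{rs}$ that vanishes when $J(X)_{rs}=0$. So the replacement is of type (T1).
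\end{itemize}
Exceptional edges are free in $\tau$. On the other free edges of $\tau$ we make the trivial replacement. This gives a twist $\Theta$ of $\A_\tau$ with $\phi=\Theta\circ J$.
\end{proof}

Part (a) of the following corollary contains the sufficiency half of Theorem \ref{thm:GT}, with injectivity replaced by finitely many nonvanishing conditions. The necessity half is Lemma \ref{le:twist}.

\begin{corollary}\label{cor:SMA}
Let $\A_\rho\subseteq M_n$ be an SMA.
\begin{enumerate}[(a)]
\item Suppose that $\rho$ has no free edge. Then every continuous CS preserver $\phi:\A_\rho\to M_n$ with $\phi(E_{ij})\ne0$ for all $(i,j)\in\rho^\times$ is a Jordan embedding.
\item All continuous CS preservers $\A_\rho\to M_n$ are Jordan homomorphisms if and only if $\rho$ has no short edge.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Write $\phi$ as in Theorem \ref{thm:main}. Since $\Theta(0)=0$, we have $J(E_{ij})\ne0$ for all $(i,j)\in\rho^\times$. So $\tau$ and $\rho$ have the same graph, and $\Theta$ is the inclusion. If both $(i,j)$ and $(j,i)$ lie in $\rho^\times$, then $\beta_{ij}$ and $\beta_{ji}$ are linearly independent by \eqref{eq:J1}. Thus $J$ is injective on each of the spaces $\A_\rho\cap\spn\{E_{ij},E_{ji}\}$, and hence on $\A_\rho$.

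(b) If there is no short edge, a continuous CS preserver is linear by Proposition \ref{prop:gleason}, and it preserves squares by Lemma \ref{le:shrink}. Conversely, let $e$ be short. Partition $[1,n]$ into $e$ and the classes of $\rho\cap\rho^{-1}$ that are disjoint from $e$. Compression to the corresponding diagonal blocks is a homomorphism onto an SMA in which $e$ is isolated. Compose it with a nonlinear twist.
\end{proof}

To pass from SMAs to arbitrary algebras, we need one more source of nonlinear preservers.

\begin{lemma}\label{le:perturb}
Let $\B$ be a linear subspace of $M_m$ that contains no matrix with $m$ distinct eigenvalues. Then there is a nonlinear injective continuous CS preserver $\B\to M_m$.
\end{lemma}

\begin{proof}
Choose $X_0\in\B$ with the largest possible number $r<m$ of distinct eigenvalues, and surround them by small disjoint discs. For $X$ in a small open neighbourhood $U$ of $X_0$ in $\B$, each disc contains exactly one eigenvalue $\lambda_k(X)$. The spectral idempotents $P_k(X)$ and the numbers $\lambda_k(X)=\tr(XP_k(X))/\tr P_k(X)$ depend smoothly on $X$. Shrinking $U$, we may assume that $S(X)=\sum_kP_k(X)P_k(X_0)$ is invertible and that $P_k(X)\ne P_l(Y)$ whenever $k\ne l$ and $X,Y\in U$.

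We construct a smooth map $N:U\to M_m$, not identically zero and with nilpotent values, such that the following holds.
\begin{itemize}
\item[$(*)$] If $Y\in\B$ commutes with $X\in U$, then $N(X)$ commutes with $Y$, and also with $N(Y)$ when $Y\in U$.
\end{itemize}
If some matrix in $U$ is not diagonalizable, take $N(X)=X-\sum_k\lambda_k(X)P_k(X)$. This is a polynomial in $X$, so $(*)$ holds.

Suppose instead that all matrices in $U$ are diagonalizable. Since $r<m$, we may assume that $P_1(X_0)$ has rank at least two. Choose a nonzero nilpotent $\nu\in P_1(X_0)M_mP_1(X_0)$, and put
\[
N(X)=S(X)\nu S(X)^{-1}\in P_1(X)M_mP_1(X).
\]
Let $Y\in\B$ commute with $X\in U$. For small $\varepsilon\neq0$, the matrix $X+\varepsilon Y$ lies in $U$ and leaves the range of $P_k(X)$ invariant. On that range it is diagonalizable and its eigenvalues lie in the $k$th disc, so it is a scalar there. Hence $Y$ is a linear combination of the $P_k(X)$, and it commutes with $N(X)$. If also $Y\in U$, then $P_k(Y)=P_k(X)$ for all $k$, and so $N(Y)=N(X)$. This proves $(*)$.

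Choose a smooth function $\chi$ with compact support in $U$ such that $\chi N\ne0$, and extend $\chi N$ by zero. The map $X\mapsto X+\varepsilon\chi(X)N(X)$ preserves commutativity by $(*)$. It preserves spectrum because $N(X)$ is nilpotent and commutes with $X$. For small $\varepsilon>0$ it is injective, since $\chi N$ is Lipschitz. It is not linear, since $\chi N$ is nonzero and compactly supported.
\end{proof}

\begin{theorem}\label{thm:injective}
For any algebra $\A$ and any $m\in\N$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is an injective continuous CS preserver $\A\to M_m$, and every such map is a Jordan embedding.
\item $\A$ is Jordan isomorphic to an SMA $\A_\tau\subseteq M_m$ such that $\tau$ has no free edge.
\end{enumerate}
If $\A$ is a unital subalgebra of $M_m$, then ``Jordan isomorphic'' can be replaced by ``similar''.
\end{theorem}

\begin{proof}
\fbox{$(i)\implies(ii)$} Let $\phi$ be an injective continuous CS preserver. It is a Jordan embedding, and $\phi(1)=I$ because $\phi(1)$ is an idempotent with spectrum $\{1\}$. The space $\phi(\A)$ contains a matrix with $m$ distinct eigenvalues. Otherwise, composing $\phi$ with the map from Lemma \ref{le:perturb} would contradict (i).

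As $\phi(\A)$ is closed under polynomials, after a similarity it contains all the $E_{ii}$. Their preimages are orthogonal idempotents with sum $1$, so $\phi(\A)$ is an SMA $\A_\tau$ by Lemma \ref{le:jordan}(b). By Lemma \ref{le:twist}, a free edge of $\tau$ would again contradict (i). When $\A\subseteq M_m$, we can take $\phi$ to be the inclusion, and we obtain a similarity.

\smallskip

\noindent\fbox{$(ii)\implies(i)$} Let $\theta:\A_\tau\to\A$ be a Jordan isomorphism. It is unital and preserves minimal polynomials, and hence spectra. The orthogonal idempotents $q_i=\theta(E_{ii})$ have sum $1$ and satisfy $q_i\A q_i=\C q_i$. By Lemma \ref{le:jordan}(a), both $\theta$ and $\theta^{-1}$ preserve commutativity. So $\theta^{-1}$ is an injective continuous CS preserver. If $\phi$ is any other, then $\phi\circ\theta$ is a Jordan embedding by Corollary \ref{cor:SMA}(a), and hence so is $\phi$.
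\end{proof}

\begin{theorem}\label{thm:general}
For any algebra $\A$ and any $m\in\N$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every continuous map $\A\to M_m$ that preserves commutativity and shrinks spectrum is a Jordan homomorphism.
\item Every $m$-dimensional $\A$-module has pairwise non-isomorphic composition factors and has no indecomposable direct summand of dimension two.
\end{enumerate}
The equivalence remains true if (i) is restricted to spectrum-preserving maps and (ii) is restricted to modules in which every simple $\A$-module occurs as a composition factor.
\end{theorem}

\begin{proof}
The arguments below prove both versions.

\smallskip

\noindent\fbox{$(i)\implies(ii)$} Let $\theta:\A\to M_m$ be a representation that violates (ii). It shrinks spectrum, and it preserves spectrum if every simple module occurs in it. If a composition factor is repeated, then $\theta(\A)$ contains no matrix with $m$ distinct eigenvalues, and we compose $\theta$ with the map from Lemma \ref{le:perturb}. Otherwise $\theta$ has a two-dimensional indecomposable summand with no repeated composition factor. The range of that summand is similar to $\T_2$ or $M_2$, and we compose the summand with a nonlinear twist. Either way, (i) fails.

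\smallskip

\noindent\fbox{$(ii)\implies(i)$} Let $\phi$ be a map as in (i), with exponents $\ell_s$ from Lemma \ref{le:shrink}. Applying (ii) to the module $W=\bigoplus_s\pi_s^{\oplus\ell_s}$ shows that all $\ell_s\le1$. So $\phi$ is frame-linear and preserves squares, and it remains to verify the hypothesis of Proposition \ref{prop:linear}.

Fix a frame, indices $i\ne j$ and $z\in\A_{ij}$. Let $s$ and $s'$ be the types of $p_i$ and $p_j$. They are also the types of $p_i+\zeta z$ and $p_j-\zeta z$. If $\ell_s=0$ or $\ell_{s'}=0$, then $\phi$ vanishes on one of these two families, and $\phi(p_i+\zeta z)$ is constant by Lemma \ref{le:exchange}(a).

Assume now that $\ell_s=\ell_{s'}=1$. By Lemma \ref{le:exchange}(b), it suffices to prove \eqref{eq:long}. Suppose that it fails, and let $\B$ be the quotient of $\A$ by the ideal generated by $1-p_i-p_j$. Then $L=p_i\B p_j\ne0$, so the images of $p_i$ and $p_j$ form a frame of $\B$. Thus $\B$ has rank two, and its irreducible representations are $\pi_s$ and $\pi_{s'}$.

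If $s=s'$, then $\pi_s$ is a two-dimensional simple summand of $W$, contrary to (ii). If $s\ne s'$, then $\pi_s$ and $\pi_{s'}$ are characters. Let $R$ be the radical of $\B$. Since $R$ is nilpotent, $(p_iRp_i)L+L(p_jRp_j)$ is a proper subspace of $L$. Choose a nonzero functional $\xi$ on $L$ that vanishes on this subspace. Then
\[
X\mapsto\begin{bmatrix}\pi_s(X)&\xi(p_iXp_j)\\0&\pi_{s'}(X)\end{bmatrix}
\]
is a homomorphism of $\B$ onto $\T_2$. Substituting this indecomposable module for the summand $\pi_s\oplus\pi_{s'}$ of $W$ contradicts (ii).
\end{proof}

\section{Examples and final remarks}\label{sec:examples}

The twist in Theorem \ref{thm:main} acts on the range of $J$. So a preserver can be nonlinear even when $\rho$ itself has no free edge.

\begin{example}
Let $f,g:\C^2\to\C$ be continuous homogeneous functions that vanish at $(1,0)$. Then
\[
\phi:\T_3\to M_3,\qquad
\phi(X)=\begin{bmatrix}X_{11}&f(X_{11}-X_{22},X_{12})&0\\0&X_{22}&0\\0&g(X_{33}-X_{22},X_{23})&X_{33}\end{bmatrix}
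\]
is a continuous CS preserver. Here $J(E_{12})=E_{12}$, $J(E_{23})=E_{32}$ and $J(E_{13})=0$, and both edges of $\tau$ are free. The admissible functions $f$ are easily listed. They are given for $u\ne0$ by $f(u,v)=u\,h(v/u)$, where $h:\C\to\C$ is continuous, $h(0)=0$, and $h(z)/z$ has a finite limit as $z\to\infty$.
\end{example}

\begin{example}
A block upper-triangular algebra has a short edge exactly when it has a diagonal block of size two or two consecutive diagonal blocks of size one. For all other block sizes, such as $(1,3)$ or $(1,3,1)$, Corollary \ref{cor:SMA}(b) shows that every continuous CS preserver into $M_n$ is a Jordan homomorphism. Thus, for these algebras, injectivity is needed in \cite{GPT} only to exclude Jordan homomorphisms with a nonzero kernel.
\end{example}

\begin{example}
In Theorem \ref{thm:injective}, ``Jordan isomorphic'' cannot be replaced by ``isomorphic''. Define $J:\T_5\to M_5$ by $J(E_{ij})=E_{ij}$ for $i\le j\le3$, by $J(E_{ij})=E_{ji}$ for $3\le i\le j$, and by $J(E_{ij})=0$ for $i<3<j$. By Lemma \ref{le:normalized}, $J$ is a Jordan homomorphism onto an SMA whose graph consists of two triangles with a common vertex. Its kernel is an ideal, so $\A=\T_5/\ker J$ satisfies Theorem \ref{thm:injective}(ii) with $m=5$. However, $\A_{23}$ and $\A_{34}$ are nonzero and have zero product. This cannot happen for a frame of an SMA.
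\end{example}

\begin{remark}
Let $\A$ be any algebra, of rank $n$. Taking $m=n$ in the second version of Theorem \ref{thm:general} gives the following statement. \emph{All continuous CS preservers $\A\to M_n$ are Jordan homomorphisms if and only if $\A$ has no quotient isomorphic to $\T_2$ or $M_2$.} For $\A=M_n$ with $n\ge3$, the two versions of Theorem \ref{thm:general} give Theorem \ref{thm:semrl} and its spectrum-shrinking form from \cite{CGT1}.

The size $n$ is the only one at which such a statement has content. For $m<n$ there are no spectrum-preserving maps $\A\to M_m$. For $m>n$, if there is a continuous one, then some $\ell_s\ge2$ in Lemma \ref{le:shrink}, and Theorem \ref{thm:general} shows that there is a continuous CS preserver that is not a Jordan homomorphism.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} lists all preservers only for SMAs $\A\subseteq M_n$ and maps into $M_n$. For other domains and codomains, Theorems \ref{thm:injective} and \ref{thm:general} decide whether nonlinear preservers exist, but we do not classify them. We also do not know an analogue of Theorem \ref{thm:injective} for injective maps that only shrink spectrum.
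\end{remark}

\end{document}
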